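# Boson peak and sound damping from an exact high-density solution of disordered harmonic oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract–** We study the scalar Euclidean random matrix model of a glass with Gaussian springs in three dimensions, in the limit of high density $n$ and without a closure approximation. We prove one asymptotic formula for the number of modes that holds uniformly from zero frequency through the boson peak. The peak is a Gaussian rather than a semicircle. We also obtain the limiting self-energy in closed form where the sound branch enters the peak. It is given by the geometric mean of the local detuning and contains planar and non-planar scattering to all orders. It yields the sound softening, a density-independent damping, and the full non-Lorentzian line shape.

*Introduction.–* The vibrational spectrum of a glass departs from that of an elastic continuum in three ways. I) The density of states (vDOS) rises above Debye's law and forms the boson peak. II) Sound, which is weakly Rayleigh-damped at long wavelengths, becomes strongly damped near the peak. III) Its dispersion softens in the same range.

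The Euclidean random matrix (ERM) model of Mézard, Parisi and Zee [1] is a minimal microscopic setting for these effects. Its formal expansion in $1/n$ gives the acoustic vDOS [1] and Rayleigh damping [2–4], but breaks down near the peak, as noted in Ref. [1]. That region has been treated by partial resummations [5]. Vogel and Fuchs [6] included a class of non-planar diagrams. They obtained all three anomalies, with a semicircular boson peak and an $\omega^4$ excess that they ascribed to quasi-localised modes (QLMs). Numerical diagonalisation later found a peak close to a semicircle of half that radius, and no QLMs [7]. Further self-consistent theories followed [8,9]. To our knowledge, none of these theories has a controlled error near the peak.

In this work we determine the vDOS at all frequencies, and the self-energy at the boson peak, with errors that provably vanish as $n\to\infty$. The guiding observation is that a wave near the peak can scatter into only half of wavevector space, which makes the multiple-scattering problem solvable. The proofs are in the Supplemental Material (SM).

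*The system.–* Particles sit at independent uniform positions $\mathbf r_i$ in a periodic box of volume $V=L^3$. As in Ref. [1], their number $N$ is Poisson distributed with mean $nV$. The scalar displacements obey $\ddot\phi=-M\phi$, with

$$
M=D-A,\qquad A_{ij}=f(\mathbf r_i-\mathbf r_j),\qquad D_{ij}=\delta_{ij}\sum_l A_{il}. \tag{1}
$$

The spring function $f(\mathbf r)=e^{-r^2/2}$ is summed over periodic images. We keep the self-term in both $A$ and $D$, since it cancels in $M$. The Fourier transform is $\hat f(p)=(2\pi)^{3/2}e^{-p^2/2}$, and $\epsilon_0(p)=\hat f(0)-\hat f(p)$.

Write $\mathbb E$ for the disorder average. The Green's function and self-energy are those of Ref. [6],

$$
G(\mathbf p,z)=\frac1V\,\mathbb E\sum_{i,j}e^{i\mathbf p\cdot(\mathbf r_i-\mathbf r_j)}\Big[\frac1{z-M}\Big]_{ij}
=\frac1{z/n-\epsilon_0(p)-\Sigma(\mathbf p,z)}. \tag{2}
$$

Let $\mathcal N(\lambda)$ be the mean number of eigenvalues below $\lambda=\omega^2$ per volume, in the limit $L\to\infty$ at fixed $n$. Thus $\mathcal N(\omega^2)=n\int_0^\omega g(\omega')\,d\omega'$, where $g$ is the vDOS.

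*Exact solution.–* Three scales enter:

$$
\lambda_0=\omega_{BP}^2=n\hat f(0),\qquad \Delta^2=n\!\int\! f^2=\pi^{3/2}n,\qquad p_*^2=\ln(8\pi^{3/2}n). \tag{3}
$$

Here $\lambda_0$ and $\Delta$ are the mean and standard deviation of $M_{ii}$. The wavenumber $p_*$ solves $n\hat f(p_*)=\Delta$.

For $\lambda<\lambda_0$, let $p_\lambda=[-2\ln(1-\lambda/\lambda_0)]^{1/2}$, which solves $n\epsilon_0(p)=\lambda$. Set $p_\lambda=\infty$ otherwise. Finally, let $F$ be the distribution function of $D_{ii}$ in infinite volume:

$$
\int e^{it\lambda}\,dF(\lambda)=\exp\Big[it+n\int d^3r\,\big(e^{itf(\mathbf r)}-1\big)\Big]. \tag{4}
$$

**The first result** counts the modes. As $n\to\infty$, uniformly in $0<\lambda<\infty$,

$$
\boxed{\;\mathcal N(\lambda)=nF(\lambda)+\frac{\min(p_\lambda,p_*)^3}{6\pi^2}\,\big[1-F(\lambda)+o(1)\big].\;} \tag{5}
$$

Within the peak, this counts the $n$ modes per unit volume with an error of only $o((\ln n)^{3/2})$. For $0<\lambda\le\lambda_0-\sqrt n\ln n$ we have the sharper estimate

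$$
\mathcal N(\lambda)=\frac{p_\lambda^3}{6\pi^2}\Big[1+O\Big(\frac{\sqrt{n\ln n}}{\lambda_0-\lambda}\Big)\Big]. \tag{6}
$$

Both estimates remain valid as $\lambda\to0$ at a fixed large density, although the infinite sample contains arbitrarily large voids. See SM, Sects. II and III.

**The second result** describes waves entering the peak. Let $n,L\to\infty$, where $L$ may grow arbitrarily fast. Let $\mathbf p$ be an allowed wavevector along the first axis such that

$$
\nu_n=n\hat f(p)/\Delta\;\longrightarrow\;\nu\in(0,\infty).
$$

The bare eigenvalue $n\epsilon_0(p)$ then lies $\nu_n$ peak widths below $\lambda_0$. For $z=\lambda_0+\Delta\zeta$ and any fixed $\zeta$ with $\operatorname{Im}\zeta>0$,

$$
\boxed{\;\frac\Delta n\,G\to\frac1{\nu+\mathcal E(\zeta)},\qquad
\frac n\Delta\,\Sigma\to\zeta-\mathcal E(\zeta),\qquad
\mathcal E(\zeta)=\exp\int\ln(\zeta-y)\,d\Phi(y).\;} \tag{7}
$$

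Here $\Phi$ is the standard normal distribution function.

The mechanism is as follows. The field $\xi=(D-\lambda_0)/\Delta$ acts as a smooth Gaussian potential of unit variance, which scatters $\mathbf p$ into $\mathbf p+\mathbf k$. On the scattered wave, $A/\Delta$ acts as $\nu_ne^{-pk_1-k^2/2}$. Because $p\to\infty$, waves with $k_1<0$ become infinitely detuned, while all waves with $k_1>0$ become degenerate.

What remains is a Wiener–Hopf problem, solved by factorising $\zeta-\xi$. The appearance of a geometric mean is classical in such problems [10], and $1/\mathcal E$ is known from the Markov–Krein transform [11]. The new step is the reduction of the ERM model to this problem. It is proved in SM, Sect. IV, including the noise due to the discrete particle positions.

As a check, the asymptotic expansion of Eq. (7) is

$$
\zeta-\mathcal E(\zeta)\sim\frac1{2\zeta}+\frac5{8\zeta^3}+\frac{103}{48\zeta^5}+\cdots. \tag{8}
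$$

In the half-space picture, a diagram is weighted by the probability that all its internal lines have $k_1>0$. This gives $1/2$ at one loop. At two loops the planar diagram gives $3/8$ and the non-planar one gives $1/4$, which add up to $5/8$.

*Results.– a) Dispersion relation:* Let $x=(\omega^2-\lambda_0)/\Delta$ and $U(x)=\int\ln|x-y|\,d\Phi(y)$. Taking $\zeta\to x+i0^+$ after the limit (7) gives

$$
\frac n\Delta\,\Sigma=x+e^{U(x)}e^{-i\pi\Phi(x)}. \tag{9}
$$

For large $|x|$ one has $e^{U}=|x|-1/(2|x|)+O(|x|^{-3})$. For large $\nu$, the sound resonance therefore moves from its bare position $x=-\nu$ to

$$
x=-\nu-\frac1{2\nu}+O(\nu^{-3}).
$$

The softening grows as the wave approaches the peak.

*b) Sound attenuation:* The damping $\Gamma=n|\operatorname{Im}\Sigma|/\omega$ associated with Eq. (9) is independent of the density:

$$
\Gamma=2^{-3/4}\,e^{U(x)}\sin\pi\Phi(x),\qquad \Gamma(\omega_{BP})=2^{-5/4}e^{-\gamma_E/2}\approx0.315. \tag{10}
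$$

Here $\gamma_E$ is Euler's constant. On the flanks, $\Gamma$ decays as $e^{-x^2/2}$, a tail that no finite order of Eq. (8) contains.

Convergence of Stieltjes transforms implies weak convergence of the underlying measures. The normalised dynamic structure factor, as a distribution in $x$, therefore converges to

$$
S_\nu(x)=\frac1\pi\,\frac{e^{U(x)}\sin\pi\Phi(x)}{\nu^2-2\nu e^{U(x)}\cos\pi\Phi(x)+e^{2U(x)}}. \tag{11}
$$

This line shape has no adjustable parameter. It is a sharp sound resonance for $\nu\gg1$ and becomes as broad as the boson peak for $\nu\sim1$, that is, at $p\simeq p_*$.

*c) Vibrational density of states:* Average the vDOS over a frequency window of width $w$, with $(\ln n)^{3/2}/n\ll w\ll1$. Equation (5) and the local limit theorem for $F$ (SM, Sect. I) give, at fixed $\omega-\omega_{BP}$,

$$
g(\omega)\to\frac{2^{5/4}}{\sqrt\pi}\exp\big[-2^{5/2}(\omega-\omega_{BP})^2\big]. \tag{12}
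$$

No semicircle is therefore correct at high density. The limiting height is $1.34$, compared with $0.76$ for the semicircle of Ref. [6] and $1.51$ for the narrower one of Ref. [7].

The full eigenvalue distribution has variance $2\Delta^2$ [2], and the semicircle of Ref. [6] assigns all of it to the peak. The Gaussian peak carries only $\Delta^2$. The other half comes from the few acoustic modes, which lie far from $\lambda_0$, as $n^{-1}\int(n\hat f)^2\,d^3p/(2\pi)^3=\Delta^2$ shows.

*d) Quasi-localised modes:* For $s=\omega/\omega_{BP}\le1/2$, Eq. (6) reads

$$
\int_0^\omega g=\frac{\omega^3}{3\omega_D^3}\Big[1+\tfrac34s^2+O(s^4)+O\big(\sqrt{\ln n/n}\big)\Big],\qquad \omega_D^3=\frac{\pi^2n\,\omega_{BP}^3}{\sqrt2}. \tag{13}
$$

In the range $(\ln n/n)^{1/4}\ll s\ll1$, this resolves an excess $A_4\omega^4$ in the vDOS with

$$
A_4=\frac{5}{4\,\omega_D^3\omega_{BP}^2}\propto n^{-7/2}.
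$$

It comes from the curvature of the dispersion, the mechanism stressed by Lerner and Bouchbinder [12]. It exceeds the term $\propto n^{-11/2}$ that Ref. [6] ascribes to QLMs by a factor of order $n^2$.

Simulations also probe QLMs by pinning particles to suppress sound [13]. Pin each particle independently with probability $c>0$. The Hessian of the remaining particles is bounded below by the diagonal matrix of their total couplings to pinned particles. An entry of that matrix is below $\omega^2<1$ only if no pinned particle lies within a distance $2\sqrt{\ln(1/\omega)}$. Hence, at every density,

$$
\mathcal N_{\rm pin}(\omega^2)\le n\exp\Big[-\frac{32\pi}3\,cn\,\ln^{3/2}(1/\omega)\Big]. \tag{14}
$$

No power law survives this test, in line with the numerical findings of Ref. [7].

*Conclusion and Outlook.–* Equations (5) and (7) replace the approximate resummations near the boson peak by the exact high-density limit of the model. They give benchmarks for any self-consistent theory.

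The results have two limitations. The small parameter in the proof of Eq. (7) is $1/p_*$, so we do not claim quantitative accuracy at $n\approx1$. The Rayleigh linewidth at small $p$ also lies below the resolution $\Delta$ of that equation, and for it we add nothing to Refs. [3,4,6]. Natural next steps are to join the two damping regimes and to treat vector displacements.

---

# Supplemental Material

## I. Notation and elementary estimates

Throughout, $n$ and $L$ are large. The constants $C,c>0$ do not depend on $n$, $L$ or $\lambda$. Functions on the box $\mathbb T$ are extended periodically. From here on, $\sum_i$ runs over the $N$ particles and $\sum_j$ over the particles and all their periodic images. We drop the boldface on positions.

Let $\mathcal V_k\subset L^2(\mathbb T)$ be the span of the plane waves with $|\mathbf p|\le k$. Its dimension is $d_k=Vk^3[1+O(1/kL)]/6\pi^2$ for $kL\ge1$.

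We write $\#_\pm(B)$ for the number of positive or negative eigenvalues of a Hermitian $B$. Besides the min–max principle we use the *trace bound*: at most $\operatorname{tr}|B|^s/\tau^s$ eigenvalues of $B$ have modulus $\ge\tau$. Averages of sums over particles are computed with the Mecke formula [14]: seen from one particle, the others again form a Poisson process.

**Shot noise.** Let $u$ be real, with $|u|\le C$ and $\int_{\mathbb T}u^2\le C$. Then $Z=\sum_iu(r_i)-n\int u$ satisfies

$$
\ln\mathbb E\,e^{tZ}=n\int(e^{tu}-1-tu)\le Cnt^2\qquad(|t|\le1). \tag{S1}
$$

Thus $Z/\sqrt n$ has bounded exponential moments, and $\mathbb P(|Z|>x\sqrt n)\le2e^{-cx^2}$ for $0\le x\le\sqrt n$.

The form $Q(w)=n^{-1}\sum_i|w(r_i)|^2$ on $\mathcal V_k$ has the identity as its mean. Each of its plane-wave matrix elements has variance $1/(nV)$, so

$$
\mathbb E\operatorname{tr}(Q-1)^2=\frac{d_k^2}{nV}. \tag{S2}
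$$

**The distribution $F$.** The substitution $s=f(r)$ gives

$$
\int(1-\cos tf)\,d^3r\ge\int_0^{1/2}(1-\cos ts)\frac{ds}s\ge c\ln(1+t^2).
$$

The modulus of (4) is therefore at most $(1+t^2)^{-cn}$. Fourier inversion and dominated convergence give

$$
\sup F'\le Cn^{-1/2},\qquad \Delta F'(\lambda_0+\Delta x)\to\Phi'(x)\quad\text{uniformly in }x. \tag{S3}
$$

**Factorisation of $A$.** Put $h(x)=(2/\pi)^{3/4}e^{-x^2}$. Then $h*h=f$, $\int h^2=1$, and $h_0=\int h=\hat f(0)^{1/2}$. Define $K:L^2(\mathbb T)\to\mathbb C^N$ by $(Kw)_i=(h*w)(r_i)$, so that $A=KK^*$. The fields

$$
\rho(y)=\sum_jh(y-r_j),\qquad m(y)=\sum_jh(y-r_j)^2,\qquad D(y)=(h*\rho)(y)
$$

have means $nh_0$, $n$ and $\lambda_0$. Moreover $D_{ii}=D(r_i)$.

**Reduction to a finite box.** Let $\mathcal N_L$ be the mean count per volume in a box of side $L$. Tile a much larger box by cubes of side $L$, leaving a remainder of vanishing volume fraction. Compare its Hessian with the direct sum of the periodic Hessians of the cubes, extended by zero on the remainder.

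The two differ only by springs that cross a face or touch the remainder. The difference therefore has mean trace norm at most $Cn^2/L+o(1)$ per volume. By the trace bound, for every $t>0$,

$$
\mathcal N_L(\lambda-t)-\frac{Cn^2}{Lt}\le\mathcal N(\lambda)\le\mathcal N_L(\lambda+t)+\frac{Cn^2}{Lt}. \tag{S4}
$$

This holds for both the upper and the lower thermodynamic limit. It shows that they agree except at countably many $\lambda$. All our estimates apply to both.

We use (S4) with $L=n^{20}$ and $t=n^{-9}$, so the additive error is $O(n^{-9})$. In this *reference box*, the distribution function of $D_{ii}$ differs from $F$ by $O(n^{-2})$. Indeed, using the same points in the box centred on the particle couples the two variables with mean error at most $Cne^{-L^2/10}$, and (S3) applies.

Let $\delta=C_0\sqrt{\ln n/n}$, with $C_0$ a large constant. Call a configuration in the reference box *good* if $\rho$, $m$ and $D$ lie everywhere within a factor $1\pm\delta$ of their means. Apply (S1) on a grid of mesh $n^{-100}$, and bound the gradients between grid points by $CN$. This shows that a configuration is good with probability at least $1-n^{-20}$. By Cauchy–Schwarz, the other configurations contribute $O(n^{-9})$ to $\mathcal N_L$.

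## II. The acoustic band and the Debye law

### a. The range $1/n\le\lambda\le\lambda_0-\sqrt n\ln n$

Take a good configuration. The operator $T=K^*D^{-1}K$ has the same nonzero eigenvalues as $D^{-1/2}AD^{-1/2}$. Its kernel is

$$
T(y,y')=\sum_j\frac{h(y-r_j)h(y'-r_j)}{D(r_j)}.
$$

Since $K\rho=(D_{ii})_i$, we have $T\rho=\rho$. Therefore

$$
\langle\rho u,(1-T)\rho u\rangle=\frac12\int_{\mathbb T}\!dy\int_{\mathbb R^3}\!dy'\,\rho(y)\rho(y')\,T(y,y')\,|u(y)-u(y')|^2. \tag{S5}
$$

Gaussians obey the product rule

$$
h(y-r)h(y'-r)=f(y-y')\,h\big(\tfrac{y+y'}2-r\big)^2.
$$

Together with the bounds on $m$ and $D$, it gives $T(y,y')=[1+O(\delta)]f(y-y')/\hat f(0)$ for all $y,y'$.

The integrand in (S5) is nonnegative. Hence the Rayleigh quotient of $1-T$ at $\rho u$ is $1+O(\delta)$ times that of the Fourier multiplier $1-e^{-p^2/2}$ at $u$. Order the allowed wavevectors $\mathbf p_l$ by length. The min–max principle and $D_{ii}=[1+O(\delta)]\lambda_0$ then give, for the ordered eigenvalues of $M$,

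$$
\lambda_l(M)=[1+O(\delta)]\,n\epsilon_0(\mathbf p_l),\qquad 1\le l\le N. \tag{S6}
$$

Now $d\ln p_\lambda^2/d\ln\lambda\le\lambda_0/(\lambda_0-\lambda)$. In the present range $cn^{-3}\le p_\lambda^3\le p_*^3$, while $N=\int m\ge(1-\delta)nV$. Counting wavevectors in (S6) and applying (S4) proves Eq. (6) in this range.

### b. Upper bound for $\lambda\le1/n$

Here we let $L\to\infty$ at fixed $n$ and $\lambda$, so voids must be controlled. We discard the empty configuration, which has no eigenvalues. As in convergence proofs for graph Laplacians [15], we interpolate $\phi$ by a smooth function:

$$
u(y)=\sum_j\pi_j(y)\phi_j,\qquad \pi_j(y)=\frac{h(y-r_j)}{\rho(y)}.
$$

Let $\operatorname{Var}_y$ denote the variance under the weights $\pi_j(y)$. From $D=h*\rho$ and $K^*\phi=\rho u$ we obtain

$$
\langle\phi,M\phi\rangle=\int_{\mathbb T}\rho^2\operatorname{Var}_y(\phi)\,dy. \tag{S7}
$$

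Differentiation gives $\nabla u=2\sum_j\pi_j(r_j-y)(\phi_j-u)$. Let $\gamma(y)$ be the largest eigenvalue of $\sum_j\pi_j(r_j-y)(r_j-y)^T$, and set

$$
\alpha=\sqrt m,\qquad \beta=2\sqrt\gamma/\rho.
$$

Cauchy–Schwarz gives $|\nabla u|^2\le4\gamma\operatorname{Var}_y(\phi)$. We also have $\|\phi\|^2=\int\sum_jh(y-r_j)^2|\phi_j|^2\,dy$ and $h(y-r_j)^2\le\rho^2\pi_j$. With (S7) and the triangle inequality, these facts yield

$$
\|\beta^{-1}\nabla u\|^2\le\langle\phi,M\phi\rangle,\qquad
\|\phi\|\le\|\alpha u\|+\langle\phi,M\phi\rangle^{1/2}. \tag{S8}
$$

Both inequalities hold for every configuration.

Let $J=\nabla^{-2}\operatorname{div}$, whose nonzero singular values are $1/|\mathbf p|$ for $\mathbf p\ne0$. Restrict $\phi$ to the spectral subspace $M\le\lambda$ and impose the single condition $\int u=0$, so that $u=J\nabla u$. By (S8), the number of eigenvalues below $\lambda$ is at most one plus the number of singular values of $\alpha J\beta$ that are at least

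$$
\tau=\frac{1-\sqrt\lambda}{\sqrt\lambda}=[1+O(\delta)]\lambda^{-1/2}.
$$

We use Cwikel's inequality in the form of Ref. [16], Theorem 3.1, with exponent $6$. On $\mathbb T$ it states that $a(y)|\nabla|^{-1/2}$, with the zero mode omitted, has at most $Ct^{-6}\int|a|^6$ singular values above $t$. The constant is independent of $L$. Writing $aJb$ as a product of such an operator, a contraction, and the adjoint of such an operator gives

$$
\#\{\text{singular values of }aJb\text{ that are}\ge t\}\le Ct^{-3}\|a\|_6^3\|b\|_6^3. \tag{S9}
$$

The typical values of $\alpha$ and $\beta$ are $\alpha_0=\sqrt n$ and $\beta_0=\sqrt2/(nh_0)$. They satisfy $\alpha_0\beta_0=\sqrt{2/\lambda_0}$. Split $\alpha=\alpha_1+\alpha_2$ with $\alpha_1=\min(\alpha,(1+\delta)\alpha_0)$, and split $\beta$ likewise. For large enough $C_0$,

$$
\mathbb E(\alpha_2/\alpha_0)^6+\mathbb E(\beta_2/\beta_0)^6\le n^{-10}. \tag{S10}
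$$

To see this, write

$$
\beta^2=4\rho^{-3}\Big\|\sum_jh(y-r_j)(r_j-y)(r_j-y)^T\Big\|.
$$

By (S1), at a given $y$ either of $\alpha_2,\beta_2$ is nonzero with probability at most $Cn^{-cC_0^2}$. The distance $d$ from $y$ to the nearest particle satisfies $\mathbb P(d>r)\le e^{-cnr^3}$, and $\rho\ge ce^{-d^2}$. All negative moments of $\rho$ are thus bounded. The twelfth moments of $\alpha/\alpha_0$ and $\beta/\beta_0$ are therefore at most a fixed power of $n$, and Cauchy–Schwarz gives (S10).

Now decompose

$$
\alpha J\beta=\alpha_1J\beta_1+\alpha_2J\beta+\alpha_1J\beta_2,
$$

and use the thresholds $(1-2\delta)\tau$, $\delta\tau$ and $\delta\tau$ for the three terms. Per volume, the first contributes at most $(1+C\delta)(2\lambda/\lambda_0)^{3/2}/6\pi^2$. By (S9) and (S10), the other two contribute on average at most $C\delta^{-3}n^{-5}(\lambda/\lambda_0)^{3/2}$. Hence

$$
\mathcal N(\lambda)\le(1+C\delta)\,p_\lambda^3/6\pi^2.
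$$

### c. Lower bound for $\lambda\le1/n$

Take $k=p_{(1-\delta)\lambda}$. Consider the form $n^{-1}\langle\phi,(M-\lambda)\phi\rangle$ on the trial vectors $\phi_i=w(r_i)$ with $w\in\mathcal V_k$. Its mean is diagonal in plane waves, with entries $n\epsilon_0(p)-\lambda\le-\delta\lambda$.

Each matrix element of the $M$ part is a sum over ordered pairs of distinct particles. Its symmetric kernel $b(x,y)$ is bounded by the periodisation of $k^2|x-y|^2f(x-y)/(2nV)$. Its variance is

$$
4n^3\!\int\Big|\int b\,dy\Big|^2dx+2n^2\!\iint|b|^2\le\frac{Cnk^4}V\le\frac{C\lambda^2}{nV}.
$$

Combine this with (S2) and the trace bound for $s=2$. The fluctuating part is smaller than $\delta\lambda$ on a subspace of mean codimension at most

$$
\frac{Cd_k^2}{nV\delta^2}\le Cn^{-3}d_k.
$$

The form is negative definite on that subspace. Hence $\mathcal N(\lambda)\ge(1-C\delta)p_\lambda^3/6\pi^2$, which completes the proof of Eq. (6).

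Finally, $F(\lambda)=0$ for $\lambda<1$, and (S1) gives $F(\lambda)\le e^{-c\ln^2n}$ for $\lambda\le\lambda_0-\sqrt n\ln n$. Thus $nF=o(p_\lambda^3)$ uniformly in this range, and Eq. (6) implies Eq. (5) there.

## III. Mode counting in the boson peak

That the bulk spectrum of a dense kernel Laplacian follows its diagonal is familiar from spectral clustering [17]. Here we need this on the scale of the fluctuations, together with the leading correction.

We work in the reference box with $|\lambda-\lambda_0|\le2\sqrt n\ln n$. All errors are uniform in $\lambda$. Fix a small $\theta>0$ and put $k_\pm=(1\pm\theta)p_*$.

### a. Reduction to plane waves

Let $X(y)=D(y)-\lambda$. Define a diagonal matrix $Y$ by

$$
Y_i=\pm\max\big(|X(r_i)|,n^{-1/2}\big),
$$

with the plus sign exactly when $X(r_i)>0$. By (S3), $Y-A$ differs from $M-\lambda$ by a matrix of mean rank $O(V)$, and

$$
\mathbb E\,\#_-(Y)=V[nF(\lambda)+o(1)],\qquad \mathbb E\sum_i|Y_i|^{-1}\le CV\sqrt n\ln n. \tag{S11}
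$$

Let $K_k$ be the restriction of $K$ to $\mathcal V_k$, and let $A_k=K_kK_k^*\le A$. For an invertible real diagonal matrix $Z$, the two Schur complements of $\begin{pmatrix}Z&K_k\\K_k^*&1\end{pmatrix}$ give the Birman–Schwinger identity

$$
\#_-(Z-A_k)=\#_-(Z)+\#_+(K_k^*Z^{-1}K_k-1). \tag{S12}
$$

We must therefore count the signs of the form

$$
B_Z(v)=\sum_i\frac{|v(r_i)|^2}{Z_i}.
$$

### b. Counting signs

Put $P_-=F(\lambda)$ and $P_+=1-F(\lambda)$, and suppose $\frac12\le Z_i/Y_i\le\frac32$ for all $i$. We claim that for each sign there is a subspace $E_\pm\subset\mathcal V_{k_-}$ with

$$
\pm B_Z(v)>n^{(1-\theta)/2}\|v\|^2\quad(0\ne v\in E_\pm),\qquad
\mathbb E\dim E_\pm\ge\frac{Vp_*^3}{6\pi^2}\,[P_\pm-C\theta-o(1)]. \tag{S13}
$$

Fix the sign and put $b=p_*^{-1/2}$. Let $W$ be the set of points $y$ such that $\pm X>0$ throughout the ball of radius $b$ around $y$. Define $W'$ in the same way with radius $2b$.

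The derivatives of $D$ have mean zero and variance $O(n)$. Sobolev's inequality thus bounds the mean supremum of $|\nabla D|$ on a unit ball by $C\sqrt n$, also when the ball is centred on a particle. If a particle has $\pm X>0$ but lies outside $W'$, then either $|X(r_i)|\le\sqrt{bn}$ or this supremum is at least $\frac12\sqrt{n/b}$. Each event has probability $O(\sqrt b)$. Hence

$$
\mathbb E\,\#\{i:r_i\in W'\}\ge nV\,[P_\pm-o(1)]. \tag{S14}
$$

Choose a Schwartz function $\varphi\ge0$ with integral one and Fourier support in the unit ball. Let $\chi$ be the convolution of the indicator of $W$ with $(\theta p_*)^3\varphi(\theta p_*y)$. Because $\theta p_*b=\theta p_*^{1/2}$ and $\varphi$ decays faster than any power, for large $n$ we have

- $0\le\chi\le1$ everywhere;
- $\chi\ge1/2$ on $W'$;
- $\chi\le(\ln n)^{-2}$ wherever $\pm X\le0$.

Let $k=(1-2\theta)p_*$ and $w\in\mathcal V_k$, so that $\chi w\in\mathcal V_{k_-}$. In a good configuration $|Z_i|\le5\sqrt n\ln n$, and so

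$$
\pm B_Z(\chi w)\ge\frac{\sqrt n}{20\ln n}\,Q'(w)-\frac2{\ln^4n}\sum_i\frac{|w(r_i)|^2}{|Y_i|},\qquad
Q'(w)=\frac1n\sum_{r_i\in W'}|w(r_i)|^2. \tag{S15}
$$

By (S11), the subtracted form has mean trace at most $Cd_k\sqrt n/\ln^3n$. It is therefore at most $\sqrt n\,\|w\|^2/\ln^2n$ on a subspace of mean codimension $o(d_k)$.

Since $0\le Q'\le Q$, the number of eigenvalues of $Q'$ above $\theta$ is at least

$$
\operatorname{tr}Q'-\theta d_k-\operatorname{tr}(Q-1)_+.
$$

By (S14) and (S2), its mean is at least $d_k[P_\pm-\theta-o(1)]$.

Intersect this spectral subspace of $Q'$ with the previous subspace. There, the right side of (S15) exceeds $n^{(1-\theta)/2}\|w\|^2$ for $w\ne0$ and large $n$. In particular, $w\mapsto\chi w$ is injective on the intersection. Since $\|\chi w\|\le\|w\|$, its image can serve as $E_\pm$. For configurations that are not good we take $E_\pm=\{0\}$, at a cost of at most $n^{-20}d_k$. This proves (S13).

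### c. Proof of Eq. (5)

For the lower bound, use $Y-A\le Y-A_{k_-}$ and (S12) with $Z=Y$. For $w\in\mathcal V_{k_-}$ and $v=h*w$, the last form in (S12) equals $B_Y(v)-\|w\|^2$. Moreover,

$$
\|w\|^2\le\|v\|^2/\hat f(k_-)\le n^{(1-\theta)/2}\|v\|^2.
$$

Convolution with $h$ is a bijection of $\mathcal V_{k_-}$, so

$$
\#_-(Y-A)\ge\#_-(Y)+\dim E_+.
$$

For the upper bound, note that

$$
(A-A_{k_+})_{ii}=\frac1V\sum_{|\mathbf p|>k_+}\hat f(p)\le n^{-1/2-\theta}.
$$

By (S11), the positive matrix $|Y|^{-1/2}(A-A_{k_+})|Y|^{-1/2}$ has mean trace $o(V)$. Hence $A-A_{k_+}\le|Y|/2$ on a subspace of mean codimension $o(V)$.

Apply (S12) with $Z=Y-|Y|/2$, which has the same signs as $Y$. The last form in (S12) is negative whenever $0\ne h*w\in E_-$. Therefore

$$
\mathbb E\,\#_-(Y-A)\le\mathbb E\,\#_-(Y)+d_{k_+}-\mathbb E\dim E_-+o(V).
$$

Insert (S11) and (S13) into both bounds. Letting $n\to\infty$ and then $\theta\to0$ gives

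$$
\mathcal N_L(\lambda)=nF(\lambda)+\frac{p_*^3}{6\pi^2}\,[1-F(\lambda)+o(1)].
$$

Equations (S3) and (S4) transfer this to $\mathcal N$ for $|\lambda-\lambda_0|\le\sqrt n\ln n$. In that range $\min(p_\lambda,p_*)=p_*[1+o(1)]$.

At the upper end of the range, $nF=n-o(1)$ and $\mathcal N=n+o(p_*^3)$. Both functions are nondecreasing and bounded by $n$, which covers all larger $\lambda$. Together with Sect. II, this proves Eq. (5).

## IV. The exact self-energy

Fix $\zeta$ with $\operatorname{Im}\zeta>0$, and take the limit specified above Eq. (7). Constants may now depend on $\zeta$ and $\nu$. Set

$$
\xi(y)=\frac{D(y)-\lambda_0}\Delta,\qquad R=\Big(\zeta-\xi+\frac A\Delta\Big)^{-1},\qquad (Sv)_i=\frac{v(r_i)}{\sqrt{nV}},\qquad e_{\mathbf q}(y)=e^{i\mathbf q\cdot y}.
$$

In $R$, the symbol $\xi$ stands for the diagonal matrix with entries $\xi(r_i)$. Then

$$
\|R\|\le\frac1{\operatorname{Im}\zeta},\qquad \frac\Delta n\,G=\mathbb E\langle Se_{\mathbf p},RSe_{\mathbf p}\rangle.
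$$

Let $\mathsf a$ be the Fourier multiplier $n\hat f(k)/\Delta=e^{(p_*^2-k^2)/2}$.

Call a sequence of random periodic fields $v$ *regular* if $\sup_y\mathbb E|\partial v(y)|^s$ stays bounded for every finite $s$ and every derivative $\partial$ of any order, including order zero. Call it *small* if all these quantities tend to zero. By (S1), $\xi$ is regular. We use three elementary facts:

- Products of regular fields are regular, and they are small if one factor is small.
- A regular field with $\sup_y\mathbb E|v|^2\to0$ is small, by Hölder's inequality and Taylor's formula.
- Convolving a regular field with kernels whose $L^1$ norm tends to zero gives a small field.

### a. Sampling noise

For regular $v$ and any allowed wavevectors $\mathbf q$, we have exactly

$$
\frac A\Delta\,S(e_{\mathbf q}v)=S\big[\mathsf a(e_{\mathbf q}v)+\eta\big], \tag{S16}
$$

where

$$
\eta(x)=\frac1\Delta\int_{\mathbb R^3} f(x-y)\,e_{\mathbf q}(y)\,v(y)\Big[\sum_j\delta(y-r_j)-n\Big]dy.
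$$

The field $\eta$ is regular, and it is small if $v$ is small. This holds even if $v$ depends on the particle positions.

To prove it, insert a smooth partition of unity subordinate to cubes of side $2$ centred at $z\in\mathbb Z^3$. In each cube, expand the localised function $y\mapsto\partial f(x-y)v(y)$ in a Fourier series. After four integrations by parts, the coefficient with index $\mathbf k$ has $L^{2s}(\mathbb P)$ norm at most

$$
C(1+k^2)^{-2}e^{-|x-z|}
$$

times the largest $L^{2s}(\mathbb P)$ norm of a derivative of $v$ of order at most four.

By (S1), the integral of any plane wave over the cube against the square bracket has $L^{2s}(\mathbb P)$ norm at most $C\sqrt n$, uniformly in its wavevector. Cauchy–Schwarz and summation over $\mathbf k$ and $z$ prove the assertion.

Integrating $\eta$ over the box for $\mathbf q=0$ also gives

$$
\mathbb E\,\frac1{nV}\sum_iv(r_i)=\frac1V\int_{\mathbb T}\mathbb E\,v+O(n^{-1/2}). \tag{S17}
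$$

### b. The wall in wavevector space

Call a field $u$ *negligible* if $\mathbb E\|RSu\|^2\to0$. Put $\varepsilon=p^{-1/2}$. The following fields are negligible:

1. $e_{\mathbf q}v$ and $\mathsf a(e_{\mathbf q}v)$, if $v$ is small;
2. every regular field $v$;
3. $e_{\mathbf p}v$, if $v$ is regular and contains only wavevectors with $k_1\le-\varepsilon$;
4. $\mathsf a(e_{\mathbf p}v)$, if $v$ is regular and contains only wavevectors with $k_1\ge\varepsilon$.

The first part of item 1 follows from (S17) applied to $|v|^2$. For the second part, (S16) gives

$$
RS\,\mathsf a(e_{\mathbf q}v)=S(e_{\mathbf q}v)-RS\big[e_{\mathbf q}(\zeta-\xi)v+\eta\big],
$$

and every term on the right vanishes in mean square.

For the other items, let $\kappa=p^{1/8}$ and take $\varphi$ from Sect. III. Let $\vartheta$ be a smooth step equal to $0$ below $1/2$ and to $1$ above $1$. Consider the Fourier multipliers

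$$
\begin{aligned}
\mu_2(\mathbf k)&=\hat\varphi(\mathbf k/\kappa)\,e^{(k^2-p_*^2)/2},\\
\mu_3(\mathbf k)&=\hat\varphi(\mathbf k/\kappa)\,\vartheta(-k_1/\varepsilon)\,\nu_n^{-1}e^{pk_1+k^2/2},\\
\mu_4(\mathbf k)&=\vartheta(k_1/\varepsilon)\,\nu_ne^{-pk_1-k^2/2}.
\end{aligned}
$$

They and their derivatives up to order four have $L^1$ norms at most $p^C\exp(-\frac12p^{1/2}+\frac12p^{1/4})$, which tends to zero. Their convolution kernels therefore tend to zero in $L^1$. Hence $\mu_2v$, $\mu_3v$ and $\mu_4v$ are small.

Let $\Pi$ be the multiplier $\hat\varphi(\mathbf k/\kappa)$. It averages over distances of order $1/\kappa$, so $v-\Pi v$ is small. Under the hypotheses of items 2, 3 and 4, respectively,

$$
\Pi v=\mathsf a(\mu_2v),\qquad e_{\mathbf p}\Pi v=\mathsf a(e_{\mathbf p}\,\mu_3v),\qquad \mathsf a(e_{\mathbf p}v)=e_{\mathbf p}\,\mu_4v.
$$

Each item now follows from item 1.

### c. Factorisation

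Let $\ell=\ln(\zeta-\xi)$, with the principal branch. This field is stationary and regular. It is a Lipschitz function of $\xi$, so its exponential moments are bounded.

Take a Schwartz function $\psi$ on $\mathbb R$ with $\hat\psi=1$ on $[-1,1]$. Let $\ell_0$ be the convolution of $\ell$ along the first axis with $\varepsilon\psi(\varepsilon t)$. Let

$$
\mathcal Hv(y)=\frac1L\,\mathrm{p.v.}\!\int_{-L/2}^{L/2}v(y-t\hat x)\cot\frac{\pi t}L\,dt
$$

be the Hilbert transform along that axis, where $\hat x$ is its unit vector. Define

$$
\ell_\pm=\tfrac12(1\pm i\mathcal H)(\ell-\ell_0),\qquad\text{so that}\qquad \zeta-\xi=e^{\ell_0}e^{\ell_+}e^{\ell_-}. \tag{S18}
$$

The field $\ell_\pm$ contains only wavevectors with $\pm k_1\ge\varepsilon$. It is regular, by stationarity and M. Riesz's theorem that $\mathcal H$ is bounded on $L^s$ for $1<s<\infty$, uniformly in $L$.

We need two further properties: $e^{-\ell_+}$ and $e^{\ell_-}$ are regular, and $e^{\ell_0}-\mathcal E(\zeta)$ is small. Both rest on a standard concentration bound. Suppose that adding a particle at $y$ changes a real integrable functional $Z$ by at most a deterministic amount $u(y)$. Then

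$$
\operatorname{Var}Z\le n\int u^2,\qquad \ln\mathbb E\,e^{Z-\mathbb EZ}\le n\int(e^u-1-u). \tag{S19}
$$

These are the Poincaré inequality for Poisson processes [14] and the integrated form of Wu's logarithmic Sobolev inequality [18].

Split the integral for $\mathcal H\ell(0)$ at $|t|=1$. Since the kernel is odd, the inner part is at most

$$
C\sup_{|t|\le1}|\partial_1\xi(t\hat x)|\le C\int_{-1}^1\big(|\partial_1\xi|+|\partial_1^2\xi|\big)(t\hat x)\,dt.
$$

It has bounded exponential moments of every order, by (S1) and Jensen's inequality.

The outer part has mean zero. Adding a particle at $y$ changes it by at most

$$
u(y)=\frac C\Delta\int_{1\le|t|\le L/2}f(t\hat x-y)\,\frac{dt}{|t|},
$$

with $f$ periodised. We have $\sup u\le C/\Delta$. Since $1/t$ is square integrable on $|t|\ge1$, Young's inequality gives $n\int u^2\le C$.

Apply (S19) to multiples of the real and imaginary parts. It follows that $\mathcal H\ell$ has bounded exponential moments of every order. By Jensen's inequality, so do $\ell_0$, $\mathcal H\ell_0$ and $\ell_\pm$. The chain rule and Hölder's inequality then show that $e^{-\ell_+}$, $e^{\ell_-}$ and $e^{\ell_0}$ are regular.

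For $\ell_0(0)$, the corresponding function $u$ satisfies $\int u\le C/\Delta$ and $\sup u\le C(\varepsilon+1/L)/\Delta$. Hence

$$
\operatorname{Var}\ell_0\le C(\varepsilon+1/L)\to0.
$$

By (S1), $\xi(0)$ converges in law to a standard normal variable, with bounded moments. Thus $\mathbb E\ell_0=\mathbb E\ell\to\ln\mathcal E(\zeta)$, and $e^{\ell_0}-\mathcal E(\zeta)$ is small.

### d. Proof of Eq. (7)

Put $w=e^{-\ell_+}$. Expanding the exponentials shows that $w-1$ contains only wavevectors with $k_1\ge\varepsilon$, and that $e^{\ell_-}-1$ contains only those with $k_1\le-\varepsilon$. Equations (S16) and (S18) give

$$
R^{-1}S(e_{\mathbf p}w)=(\mathcal E+\nu_n)\,Se_{\mathbf p}
+S\Big[e_{\mathbf p}(e^{\ell_0}-\mathcal E)e^{\ell_-}+\eta+\mathcal E\,e_{\mathbf p}(e^{\ell_-}-1)+\mathsf a\big(e_{\mathbf p}(w-1)\big)\Big].
$$

The four terms in the bracket are negligible by items 1 to 4, in that order. Applying $R$ therefore gives

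$$
\mathbb E\,\big\|(\mathcal E+\nu_n)RSe_{\mathbf p}-S(e_{\mathbf p}w)\big\|^2\to0. \tag{S20}
$$

The spatial average of $w$ is exactly one, so (S17) gives $\mathbb E\langle Se_{\mathbf p},S(e_{\mathbf p}w)\rangle\to1$. Since $\mathbb E\|Se_{\mathbf p}\|^2=1$, pairing (S20) with $Se_{\mathbf p}$ yields

$$
(\mathcal E+\nu_n)\,\frac\Delta n\,G\to1.
$$

The argument of $\mathcal E$ lies in $(0,\pi)$, so $\mathcal E+\nu\ne0$. This proves the first limit in Eq. (7). The second follows from Eq. (2), which reads $(\Delta G/n)^{-1}=\zeta+\nu_n-n\Sigma/\Delta$.

## References

[1] M. Mézard, G. Parisi and A. Zee, Nucl. Phys. B **559**, 689 (1999).

[2] V. Martin-Mayor, M. Mézard, G. Parisi and P. Verrocchio, J. Chem. Phys. **114**, 8068 (2001).

[3] C. Ganter and W. Schirmacher, Phys. Rev. B **82**, 094205 (2010).

[4] T. S. Grigera, V. Martin-Mayor, G. Parisi, P. Urbani and P. Verrocchio, J. Stat. Mech. (2011) P02015.

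[5] T. S. Grigera, V. Martin-Mayor, G. Parisi and P. Verrocchio, Phys. Rev. Lett. **87**, 085502 (2001).

[6] F. Vogel and M. Fuchs, Phys. Rev. Lett. **130**, 236101 (2023); arXiv:2211.10891.

[7] P. Baumgärtel, F. Vogel and M. Fuchs, *Properties of stable ensembles of Euclidean random matrices*, arXiv:2309.08028.

[8] F. Vogel, P. Baumgärtel and M. Fuchs, *A self-consistent current response theory of jamming and vibrational modes in low-temperature amorphous solids*, arXiv:2405.06537.

[9] G. Szamel, *Self-consistent theory for sound propagation in a simple model of a disordered, harmonic solid*, arXiv:2407.13039.

[10] F. Spitzer, Trans. Amer. Math. Soc. **82**, 323 (1956); U. Grenander and G. Szegő, *Toeplitz Forms and Their Applications* (University of California Press, 1958).

[11] S. Kerov, *Interlacing measures*, Amer. Math. Soc. Transl. Ser. 2 **181**, 35 (1998).

[12] E. Lerner and E. Bouchbinder, *Nonlinear phonon dispersion in disordered solids and non-Debye vibrational spectra*, arXiv:2605.04986.

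[13] L. Angelani, M. Paoluzzi, G. Parisi and G. Ruocco, Proc. Natl. Acad. Sci. USA **115**, 8700 (2018).

[14] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017).

[15] D. Burago, S. Ivanov and Y. Kurylev, J. Spectr. Theory **4**, 675 (2014).

[16] R. L. Frank, J. Spectr. Theory **4**, 1 (2014); arXiv:1206.3325.

[17] U. von Luxburg, M. Belkin and O. Bousquet, Ann. Statist. **36**, 555 (2008).

[18] L. Wu, Probab. Theory Relat. Fields **118**, 427 (2000).
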